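\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\har}{C_{\mathrm{har}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\KS}{KS}

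\title{Symmetric Galois groups for Drinfeld cusp forms:\\ a Maeda theorem in weights with well separated digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ockle, Gr\"af and Perkins reduced the search for a Maeda conjecture for Drinfeld cusp forms to harmonic cochains with irreducible coefficients, where their computations produced symmetric Galois groups. We prove a theorem of this kind in an explicit infinite set of weights. Let $p\ge5$, and let $k-2$ be a sum of $N$ powers of $p$ whose exponents are at least $9N$ apart. Then the Hecke polynomial of $T_t$ on the highest weight quotient of $S_k(\SL_2(\F_p[t]))$ has as its Galois group a product of full symmetric groups, whose degrees we compute. For $p=3$ the same holds after removing one factor, which is governed by an affine group. The proof identifies eigenforms with solutions of an equation for the Cartier operator and determines the monodromy of that equation.
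\end{abstract}

\section*{Introduction}

Maeda's conjecture \cite{HM} makes two predictions about elliptic cusp forms of level one. The eigenforms of a given weight should be conjugate, and the Galois group should permute them in every possible way. As far as we know, neither has been proved in infinitely many weights.

For Drinfeld cusp forms, B\"ockle, Gr\"af and Perkins \cite{BGP} showed that a composition series of the coefficient module of harmonic cochains induces a Hecke-stable filtration. An analog of the conjecture should therefore concern irreducible coefficients. Even then their computations over $\F_3[t]$ show several Galois orbits. Every nonlinear factor they found has a symmetric Galois group, and they conjectured that this persists in the weights $3^n+1$. They left open how many factors there are and what their degrees should be. Later work has determined dimensions \cite{BGPa} and studied traces \cite{dV1,dV2}, but it does not give Galois groups. In this article we determine the factors, their degrees and their joint Galois group for an explicit family of weights in which the dimension is unbounded.

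Let $p$ be an odd prime, $A=\F_p[t]$, $F=\F_p(t)$ and $\Gamma=\SL_2(A)$. Let $L_{k-2}$ be the simple submodule of $\Sym^{k-2}((F^2)^*)$. By \cite{BGP}, the space
\[S_k^{\mathrm{top}}:=\har(L_{k-2}^*)^\Gamma\]
is an $F$-structure on the quotient of $S_k(\Gamma)$ that belongs to the composition factor of highest weight. The \emph{size} of a pair $(m,r)$ of non-negative integers is
\[N=2m+(p-1)(r+1).\]
We call the pair \emph{regular} unless $p=3$ and $r=0$. Define $f\in\mathbb Z[T]$ by $f(U+U^{-1})=U^p+U^{-p}$, and put
\[d(m,r):=\text{the coefficient of $T^{-1}$ in the expansion of }\frac{T^{N+r}}{f(T)^{r+1}}\text{ at }\infty .\]
For $p=3$ this is $3^m\binom{m+r}{r}$.

\begin{Main}
Let $N\ge p-1$ be even, and let
\[k=2+p^{a_1}+\dots+p^{a_N}\qquad\text{with } a_1\ge0 \text{ and } a_{i+1}-a_i\ge 9N.\]
Let $\p$ be a prime of $A$ of degree at most $p^{7N}$, for instance $\p=t$. The characteristic polynomial of $T_\p$ on $S_k^{\mathrm{top}}$ is a product of polynomials $\Pi_{m,r}\in A[X]$ of degree $d(m,r)$, one for each pair of size $N$, and the following hold.
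\begin{enumerate}
\item The product of the $\Pi_{m,r}$ over the regular pairs has Galois group $\prod\mathfrak S_{d(m,r)}$, both over $F$ and over $\overline\F_p(t)$. In particular these factors are irreducible.
\item If $p=3$, the Galois group of the remaining factor $\Pi_{m,0}$, of degree $3^m$, is a subquotient of $\AGL_m(\F_3)$. For $m\ge2$ it is therefore not $\mathfrak S_{3^m}$.
\end{enumerate}
\end{Main}

For example, if $p=5$ and $N=12$, the space has dimension $341=275+65+1$ and the group is $\mathfrak S_{275}\times\mathfrak S_{65}$. Among the integers $k-2<p^n$ of digit sum $N$, the proportion violating the gap condition is $O(N^3/n)$. So the theorem covers almost all of them even when $N$ grows with $n$, provided that $N=o(n^{1/3})$. Taking all gaps equal to $9N$ gives Hecke fields with group $\mathfrak S_d$ and $\log d\gg_p\sqrt{\log k}$. The weights $3^n+1$ are not covered, and we do not prove \cite[Conjecture~5.1]{BGP}. We compare our degrees with the data behind that conjecture in Remark~\ref{rem:table}.

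In Section~\ref{sec:forms} we replace the elements $t^{p^{a_i}}$ by independent variables $z_i$, as in the theory of vectorial modular forms \cite{PP}. We construct eigensystems of the form $\p\mapsto\p(w_1)\cdots\p(w_m)$. That eigensystems of Drinfeld forms are Hecke characters goes back to B\"ockle \cite{Bo15}.

Section~\ref{sec:cartier} studies the equation $C(PR/Q^2)=R$, where $P=\prod(x-z_i)$, $Q=\prod(x-w_l)$ and $C$ is the Cartier operator. For $r=0$ it amounts to the Bethe equations of the Gaudin model modulo $p$, see \cite{Var}. Similar equations occur for nilpotent indigenous bundles \cite{Mo,BW}. In Section~\ref{sec:rec} we use Jacobians of Drinfeld modular curves to show that for generic $z$ its solutions are in bijection with the eigenforms.

Section~\ref{sec:mono} computes the Galois group of the solutions by letting two or three of the $z_i$ collide, in the spirit of Harris and Vakil \cite{Ha,Vak}. For the Bethe equations and the related Schubert problems in characteristic zero, compare \cite{MTV,BMS,LR}. Section~\ref{sec:main} deduces the Main Theorem from an effective specialization result, which is proved in the appendix.

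\subsubsection*{Notation and conventions}
\begin{itemize}
\item We put $\F=\overline\F_p$ and $F_\infty=\F_p((1/t))$. The letter $K$ denotes an algebraically closed extension of $\F$.
\item A prime $\p$ of $A$ is a monic irreducible polynomial. For $w\in K^m$ we put $\chi_w(\p)=\prod_l\p(w_l)$.
\item \emph{Generic} elements are algebraically independent over $\F$. For monic polynomials this refers to the non-leading coefficients, and $\F(P)$ is the field generated by those of $P$.
\item The integer $N$ is always even, and $(m,r)$ is a pair of size $N$ unless stated otherwise.
\item We define $g_j\in\mathbb Z[T]$ by $g_{-1}=0$, $g_0=1$ and $Tg_j=g_{j+1}+g_{j-1}$. Then $Tg_{p-1}=f+2g_{p-2}$.
\end{itemize}

\section{Cusp forms depending on parameters}\label{sec:forms}

In this section we introduce spaces $S(z)$ that interpolate the $S_k^{\mathrm{top}}$. For each pair $(m,r)$ we then construct one eigensystem in general position.

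\subsection{The spaces $S(z)$}

For $z\in K^N$ let $V(z)=(K^2)^{\otimes N}$, where $\delta\in M_2(A)$ acts on the $i$-th factor through $\delta(z_i)$. Put $S(z)=\har(V(z))^\Gamma$. As in \cite{Te}, we regard its elements as $\Gamma$-equivariant finitely additive measures $\mu$ on $\mathbb P^1(F_\infty)$ of total mass zero. With $(\delta\mu)(U)=\delta\,\mu(\delta^{-1}U)$, the Hecke operators are
\[T_\p\mu=\mat100\p\mu+\sum_{\deg b<\deg\p}\mat\p b01\mu .\]
Other normalizations of $T_\p$ on $S_k(\Gamma)$ differ from this one by a power of $\p$, which does not affect the Main Theorem. For $k-2=\sum p^{a_i}$ with distinct $a_i$, Steinberg's tensor product theorem gives
\begin{equation}\label{eq:top}
S_k^{\mathrm{top}}\otimes_F\overline F=S(t^{p^{a_1}},\dots,t^{p^{a_N}}).
\end{equation}

We use the following facts from \cite[\S1.3, Proposition~4.1 and its proof]{BGP}, whose proofs involve only the action of $\Gamma$. On modules in characteristic $p$, the functor $\har(\cdot)^\Gamma$ is isomorphic to $\mathrm{Hom}_{\SL_2(\F_p)}(\overline{\mathrm{st}},\cdot)$, where $\overline{\mathrm{st}}=\Sym^{p-1}\F_p^2$ is simple and projective. So it is exact and commutes with extension of scalars. In particular the $S(z)$ are the fibers of a finite free Hecke module over $\F_p[z]$. Moreover $\mu$ is determined by its value on the disc $\D=\{|y|<1\}$.

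\begin{Lem}\label{lem:dim}
One has $\dim S(z)=\sum d(m,r)$, where the sum is over the pairs of size $N$.
\end{Lem}
\begin{proof}
By Reduzzi's theorem, quoted in \cite[\S4.2]{BGP}, the Grothendieck ring of $\F_p[\SL_2(\F_p)]$ is $\mathbb Z[T]/(f-T)$, and the simple modules have classes $g_0,\dots,g_{p-1}$. Since $g_j$ is monic of degree $j$, the multiplicity of $g_{p-1}$ in $T^N$ is the coefficient of $T^{-1}$ in $T^N/(f-T)=\sum_{r\ge0}T^{N+r}/f^{r+1}$.
\end{proof}

\begin{Lem}\label{lem:chars}
The ring of symmetric polynomials in $\F[u_1,\dots,u_m]$ is finite and birational over the subalgebra generated by the $\chi_u(\p)$.
\end{Lem}
\begin{proof}
The points of the first ring are the monic polynomials $Q$ of degree $m$, and $\chi_u(\p)=\pm\prod_{\p(\alpha)=0}Q(\alpha)$. Choose distinct primes $\p_1,\dots,\p_m$. No nonzero polynomial of degree less than $m$ shares a root with each of them. Hence the $\chi_u(\p_l)$ define a finite map $\mathbb A^m\to\mathbb A^m$.

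It remains to find a fiber that is a single reduced point. Let $Q=\prod(x-\alpha_l)$ with $\p_l(\alpha_l)=0$. The $\chi_u(\p_l)$ are local coordinates at $Q$, and every point of its fiber is $\prod(x-\alpha_l')$ with $\alpha_l'$ conjugate to $\alpha_l$. By Dirichlet's theorem, the values $\p(\alpha_l)\in\F_p(\alpha_l)^\times$ can be prescribed. This forces $\alpha'_l=\alpha_l$.
\end{proof}

Thus a generic $w$ is determined up to order by $\chi_w$. For such $w$, a linear form $\Lambda$ on $K[u]$ with $\Lambda(\chi_u(\p)G)=\chi_w(\p)\Lambda(G)$ for all $\p$ and $G$ is a linear combination of the evaluations at the permutations of $w$.

\subsection{Moments at the cusp}

Assume that no $z_i$ lies in $\F$. We identify $V(z)^*$ with the polynomials in $Z_1,\dots,Z_N$ of degree at most one in each variable. The integrands for $\mu$ are then functions $\varphi$ of $Y=(y,Z)$ in the $A$-module $F_\infty\times K^N$, which contains $A$ diagonally. For $\delta=\mat ab0d$ one has
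\begin{equation}\label{eq:subst}
\int_U\varphi\,\mathrm d(\delta\mu)=\prod_id(z_i)\int_{\delta^{-1}U}\varphi\Big(\frac{aY+b}{d}\Big)\mathrm d\mu .
\end{equation}
Let $\res$ denote the coefficient of $t^{-1}$ on $K((1/t))$. For $g\in K[t]$ put
\[\ell_{i,g}(Y)=g(z_i)Z_i-\res\frac{g\,y}{t-z_i}.\]
This function is additive, vanishes on $A$, and satisfies $\ell_{i,g}(aY)=\ell_{i,ag}(Y)$. The function $\ell_{i,(t-z_i)g}$ does not depend on $i$, and $\ell_{i,1}=Z_i$ for $y\in\D$. For $I\subset\{1,\dots,N\}$ define a linear form $\Lambda_I(\mu)$ on $K[u_i:i\in I]$ by
\[\Lambda_I(\mu)\Big(\prod_{i\in I}g_i(u_i)\Big)=\int_\D\prod_{i\in I}\ell_{i,g_i}\,\mathrm d\mu .\]
Let $W_I(z)\subset S(z)^*$ be the span of the functionals $\mu\mapsto\Lambda_J(\mu)(G)$ with $J\subset I$.

\begin{Lem}\label{lem:moments}
\begin{enumerate}
\item There are polynomials $G_J$, independent of $\mu$, such that
\[\Lambda_I(T_\p\mu)(G)=\Lambda_I(\mu)(\chi_u(\p)G)+\sum_{J\subsetneq I}\Lambda_J(\mu)(G_J).\]
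Hence $W_I(z)$ is Hecke-stable, and each eigensystem in it is $\chi_w$ for a tuple $w$ of length at most $|I|$.
\item Suppose that $W_I(\bar z)$ contains $\chi_{\bar w}$ with $\bar w$ generic of length $|I|$. Then for generic $z$ the space $W_I(z)$ contains a system $\chi_w$ such that $(z,w)$ specializes to $(\bar z,\bar w)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Let $\varphi=\prod\ell_{i,g_i}$ and apply \eqref{eq:subst}. The discs $(\D-b)/\p$ partition $\D$, so the matrices $\mat\p b01$ contribute $\int_\D\varphi(\p Y)\,\mathrm d\mu$. The remaining matrix contributes
\[\chi_z(\p)\int_\D\sum_b\prod_{i\in I}\big(\ell_{i,g_i}(Y/\p)+\ell_{i,g_i}(b/\p)\big)\,\mathrm d\mu .\]
For $y\in\D$ one has $\ell_{i,g}(Y/\p)=\ell_{i,\tilde g}(Y)$, where $\tilde g=g(z_i)/\p(z_i)+(t-z_i)g^+$ and $g^+$ is the polynomial part of $g/(\p(t-z_i))$. Expand the product. The term with $|I|$ nonconstant factors vanishes because $p$ divides the number of $b$. The last assertion now follows from Lemma~\ref{lem:chars}.

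(b) Everything above is defined over the local ring of $\F[z]$ at $\bar z$. Over this ring $W_I$ is finite and torsion free, and so is the Hecke algebra acting on it. Thus $\chi_{\bar w}$ is a specialization of a generic system $\chi_w$. Its values generate a field of transcendence degree at least $|I|$, so $w$ has length $|I|$. By Lemma~\ref{lem:chars}, $w$ specializes to a permutation of $\bar w$.
\end{proof}

\begin{Prop}\label{prop:exist}
Let $z$ be generic. Then $W_{\{1,\dots,m\}}(z)$ contains a system $\chi_w$ such that $w$ is generic of length $m$ and $w_l\ne z_i^{p^a}$ for all $l$, $i$ and all $a\in\mathbb Z$.
\end{Prop}
\begin{proof}
Suppose first that $r=0$, so that $N=2m+p-1$. For $0\ne\mu\in S(z)$ put $Z^J=\prod_{i\in J}Z_i$ and $v_J=\mu(\D)(Z^J)=\Lambda_J(\mu)(1)$. We claim that if $v_J=0$ for all $|J|<m$, then
\begin{equation}\label{eq:pure}
v_I\neq0\text{ for some }|I|=m,\qquad \sum_{i\notin J}v_{J\cup\{i\}}=0\text{ for all }|J|=m-1.
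\end{equation}
Let $v'$ be the measure of $\{|y|\le1\}=\bigcup_{b\in\F_p}(\D+b)$. This disc is the complement of $\mat0{-1}10\D$, so $v'(Z^J)=-(-1)^{|J|}v_{J^c}$. Summing over the translations by $\F_p$ lowers the degree in $Z$ by at least $p-1$, so $v'(Z^J)=0$ for $|J|<N-m$. Hence $v_I=0$ for $|I|>m$, and the first assertion follows from $\mu(\D)\ne0$. The second expresses the invariance of $v'$ under $Z\mapsto Z+1$, tested on $Z^{J^c}$.

Take $m=0$. By Lemma~\ref{lem:dim}, \eqref{eq:pure} and Lemma~\ref{lem:moments}(a), there is a form $\mu_0$ in $p-1$ parameters with $v_\emptyset\ne0$ and all eigenvalues equal to $1$. For general $m$ let
\[\bar z=(s_1,\dots,s_m,s_1,\dots,s_m,z_{2m+1},\dots,z_N),\]
with the displayed variables independent. Tensor $\mu_0$ with the alternating vector in each pair of factors $l$, $m+l$. The result has eigensystem $\chi_s$ and $v_{\{1,\dots,m\}}\ne0$. Lemma~\ref{lem:moments}(b) gives a system $\chi_w$ with $w$ generic, and it shows that $w_l=z_i^{p^a}$ is only possible for $a=0$.

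Suppose that $w_1=z_{i_0}$, and let $\mu$ be an eigenform for $\chi_w$. By Lemma~\ref{lem:moments}(a) and a comparison of transcendence degrees, $\Lambda_J(\mu)=0$ for $|J|<m$. So for $|I|=m$, the form $\Lambda_I(\mu)$ is a combination of evaluations at permutations of $w$. Let $i_0\notin I$ and $i\in I$, and let $I'$ arise from $I$ by replacing $i$ with $i_0$. Identifying $u_{i_0}$ with $u_i$, we have
\[\Lambda_I(\mu)\big((u_i-z_i)G\big)=\Lambda_{I'}(\mu)\big((u_i-z_{i_0})G\big).\]
Hence no evaluation with $u_i=z_{i_0}$ occurs in $\Lambda_I(\mu)$. As $i$ was arbitrary, $\Lambda_I(\mu)=0$. Thus $v_I=0$ whenever $i_0\notin I$. The relations in \eqref{eq:pure} then give $v_I=0$ for all $I$ of size $m$, a contradiction.

For $r>0$ we use induction on $r$. Put $\bar z=(z_1,\dots,z_{N-p},s,\dots,s)$ and $z^\flat=(z_1,\dots,z_{N-p},s^p)$, and note that $m\le N-p$. The Frobenius twist of $K^2$ is a submodule of the quotient $\Sym^pK^2$ of $(K^2)^{\otimes p}$. The linear form given by the constant polynomial $1$ factors through this quotient and restricts to $1$ on the submodule. By exactness, $W_{\{1,\dots,m\}}(z^\flat)$ is therefore a quotient of $W_{\{1,\dots,m\}}(\bar z)$. Now apply Lemma~\ref{lem:moments}(b).
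\end{proof}

\section{An equation for the Cartier operator}\label{sec:cartier}

This section is independent of the previous one. We show that the generic solutions of our equation are conjugate, and we bound their number from below.

\subsection{Generic solutions}

For $g\in K(x)$ put $g^\sigma(x)=g(x^p)$. The $K$-linear Cartier operator is $C(\sum_{i=0}^{p-1}x^i\phi_i^\sigma)=\phi_{p-1}$. On Laurent expansions it acts by
\begin{equation}\label{eq:local}
\sum c_n(x-b)^n\longmapsto\sum c_{pn+p-1}(x-b^p)^n .
\end{equation}
Let $P$ be monic of degree $N$. A \emph{solution} for $P$ is a pair of monic polynomials $(Q,R)$ of degrees $(m,r)$, with $Q$ squarefree, such that
\begin{equation}\label{eq:main}
C(PR/Q^2)=R.
\end{equation}
Equivalently, $C(PRQ^{p-2})=Q^{(p)}R$, where $Q^{(p)}$ arises from $Q$ by raising the coefficients to the $p$-th power. Since $C$ does not increase Gauss norms, every non-archimedean absolute value satisfies
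\begin{equation}\label{eq:gauss}
|Q|^2\le|P|.
\end{equation}
In particular $Q$ is integral over the coefficients of $P$.

Equation \eqref{eq:main} says that the $m$ residues of $PR/Q^2$ vanish and that $C$ maps its polynomial part to $R$. That part is monic of degree $p(r+1)-1$, so there are $m+r$ equations in $m+r$ unknowns. They define the multiplicity of an isolated solution, and conservation of number holds. That is, if $P$ has coefficients in a power series ring over $K$, an isolated solution of multiplicity $\nu$ at the origin is the limit of exactly $\nu$ solutions, counted with multiplicity.

For $0\le j\le p-1$ let $P=(x-s)^jP_1$ with $(s,P_1)$ generic. Denote by $\Omega_j(m,r)$ the set of solutions with $Q(s)\ne0$, and put $\Omega(m,r)=\Omega_0(m,r)$.

\begin{Lem}\label{lem:generic}
The set $\Omega_j(m,r)$ is a single nonempty Galois orbit over $\F(s,P_1)$, consisting of simple solutions. For each of them $(s,Q,R)$ is generic. Equation \eqref{eq:main} cannot hold with $Q$ monic and squarefree of degree $m$, $Q(s)\ne0$ and $0\le\deg R<r$. In particular $Q$ determines $R$.
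\end{Lem}
\begin{proof}
Fix $r'\le r$ and put $n=N-2m+r'=pr'+(p-1)(r-r'+1)$. We bound the dimension of the variety of all $(s,P,Q,R)$ as in the statement with $R$ monic of degree $r'$.

For fixed $(s,Q,R)$ the equation is affine linear in $P$. The difference of two admissible functions $PR/Q^2$ has degree less than $n$ and is killed by $C$. So it equals $(B/Q)'$ for a polynomial $B$ of degree at most $m+n$. These derivatives form a space of dimension $m+n-\lfloor n/p\rfloor$, and the remaining constraint is that $(x-s)^jR$ divides $Q^2(B/Q)'$.

Let $b$ be a zero of $(x-s)^jR$ of order $o$, and let $\rho=\mathrm{ord}_bR$. The constraint at $b$ is that the coefficient of $(x-b)^i$ in $B/Q$ vanishes for all $i$ prime to $p$ in a certain interval. This interval is $[1,o]$ if $Q(b)\ne0$, and $[-1,o-2]$ if $Q(b)=0$. Write $o-\delta_b$ for the number of these conditions. Taken over all $b$ they are independent, because they involve jets of $B$ of total length at most $j+1+2r'\le n+1$.

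Stratify the triples $(s,Q,R)$ by the multiplicities and coincidences of the roots. The point $b$ contributes $c_b=\rho$ to the codimension if $b=s$ or $Q(b)=0$, and $c_b=\rho-1$ otherwise. Over a stratum, our variety has dimension at most
\[(N+1-j)+(r'-\lfloor n/p\rfloor)+\sum_b(\delta_b-c_b).\]
The middle term is zero for $r'=r$ and negative otherwise. For the last term there are three cases.
\begin{itemize}
\item If $Q(b)=0$, then $\delta_b\le\rho-1<c_b$.
\item If $Q(b)\neq0$ and $b\ne s$, then $\delta_b=\lfloor\rho/p\rfloor\le c_b$, with equality only for $\rho=1$.
\item If $b=s$, then $\delta_b=\lfloor(j+\rho)/p\rfloor\le c_b$, with equality only for $\rho=0$ or $(j,\rho)=(p-1,1)$. In the latter case \eqref{eq:local} imposes the further condition $R(s^p)=0$ on the stratum.
\end{itemize}
So the dimension $N+1-j$ of the space of pairs $(s,P)$ can only be reached for $r'=r$, by a component that dominates the open stratum. The fibers over that stratum are affine spaces, so there is at most one such component.

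It remains to exhibit one simple solution. Take $s=0$, $P=x^{N-2m}Q^2$ and $R=x^r$, where $Q$ has distinct nonzero roots $w_l$. The residues have zero derivative with respect to $R$. Their Jacobian with respect to the $w_l$ is diagonal with entries $2w_l^{pr+p-1}$. The derivative of the other equations with respect to $R$ is $C(x^{N-2m}\,\cdot)-1$ on polynomials of degree less than $r$. This is invertible, because $C(x^{N-2m}x^i)$ is zero or a monomial of degree greater than $i$.
\end{proof}

\subsection{A lower bound for the number of solutions}

Let $d_j(m,r)$ be the coefficient of $T^{-1}$ in $g_jT^{N-j+r}/f^{r+1}$. Then $d_0=d_1=d$, $d_{-1}=0$ and $d_j(0,r)=1$ for $0\le j\le p-1$. For $m\ge1$, with $d(m,-1)=0$, the identities for $Tg_j$ give
\begin{equation}\label{eq:rec}
\begin{aligned}
d_j(m,r)&=d_{j+1}(m,r)+d_{j-1}(m-1,r)\qquad(0\le j\le p-2),\\
d_{p-1}(m,r)&=d(m,r-1)+2d_{p-2}(m-1,r).
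\end{aligned}
\end{equation}

\begin{Prop}\label{prop:count}
One has $\#\Omega_j(m,r)\ge d_j(m,r)$.
\end{Prop}
\begin{proof}
We may assume $m\ge1$. We use induction on $N$ and descending induction on $j$. Let $P=(x-s)^j(x-z)P_1$ and let $z$ tend to $s$. We produce disjoint sets of solutions that account for the terms in \eqref{eq:rec}.

If $j\le p-2$, each element of $\Omega_{j+1}(m,r)$ is the limit of an element of $\Omega_j(m,r)$. If $j=p-1$, a solution for $(x-s)^pP_1$ with $Q(s)\ne0$ has $R=(x-s^p)R_1$ by \eqref{eq:local}. The equation then says that $(Q,R_1)$ is a solution for $(x-s^p)P_1$. So these solutions correspond to $\Omega_1(m,r-1)$. They are isolated, and hence they are limits too.

Now let $j\ge1$, and look for solutions $Q=(x-w)Q_1$ with $w$ near $s$. Put $U=P_1R/Q_1^2$. The residue at $w$ is $(w-s)^{j-1}$ times
\begin{equation}\label{eq:w}
\big(j(w-z)+(w-s)\big)U(w)+(w-s)(w-z)U'(w).
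\end{equation}
At $w=z=s$ the other equations say that $(Q_1,R)$ is a solution for $(x-s)^{j-1}P_1$. Start from an element of $\Omega_{j-1}(m-1,r)$. It is simple, so we can solve those equations for $(Q_1,R)$ as power series in $w-s$ and $z-s$. At $z=s$, the expression \eqref{eq:w} becomes
\[(j+1)(w-s)U(w)+(w-s)^2U'(w).\]
For $j\le p-2$ this has a simple zero at $w=s$. For $j=p-1$ it has a double zero, since there \eqref{eq:local} gives $U'(s)=R(s^p)\neq0$. For $z\ne s$ the resulting roots satisfy $w\ne s$. They give elements of $\Omega_j(m,r)$, which are simple and hence distinct.
\end{proof}

\section{Eigenforms and solutions of the equation}\label{sec:rec}

The aim of this section is the following result.

\begin{Thm}\label{thm:rec}
Let $z$ be generic and $P=\prod(x-z_i)$. Then $\#\Omega(m,r)=d(m,r)$. The eigensystems in $S(z)$ are the $\chi_w$, where $w$ is the tuple of roots of $Q$ and $(Q,R)$ runs through the sets $\Omega(m,r)$ for the pairs of size $N$. Each has multiplicity one.
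\end{Thm}

\subsection{The Kodaira--Spencer pairing}

We recall two groups of standard results. Let $\n\in A$ have at least two prime factors, and let $J$ be the Jacobian of the Drinfeld modular curve of full level $\n$. By \cite{Dr,GR,Bo02}:
\begin{itemize}
\item Cusp forms of weight two are the differentials with at most simple poles at the cusps.
\item $J$ has good reduction outside $\n\infty$. Over a finite separable extension of $F_\infty$ it is the quotient of a split torus by a lattice. In particular it is ordinary.
\item Modulo $\p\nmid\n$, the operator $T_\p$ is the sum of Frobenius and Verschiebung, one of the two being multiplied by the central operator $\langle\p\rangle$. Which one is a matter of convention.
\end{itemize}
Next let $\A$ be an ordinary abelian variety over $F$. The Verschiebung gives a linear map $\omega_\A\to\sigma^*\omega_\A$. Over $F^{\mathrm{sep}}$, the fixed vectors in $\omega_\A$ and $\omega_{\A^\vee}$ are identified with $\A^\vee[p](\overline F)$ and $\A[p](\overline F)$. On these vectors the Kodaira--Spencer pairing
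\[\KS\colon\omega_\A\otimes\omega_{\A^\vee}\to\Omega^1\]
is the logarithmic derivative of the Serre--Tate pairing, which classifies the connected-\'etale sequence of $\A[p]$; see \cite[\S3.7]{Ka81} and \cite{Vo}. So its values on fixed vectors are fixed by the Cartier operator. A point of $\A[p](\overline F)$ that pairs to zero with everything is separable over $F$.

\begin{Prop}\label{prop:jac}
Let $m\ge1$, $z\in\F^N$ and $w\in\F^m$, and suppose that no two of these $N+m$ elements are conjugate over $\F_p$. Put $P=\prod(x-z_i)$ and $Q=\prod(x-w_l)$. If $\chi_w$ occurs in $S(z)$, then \eqref{eq:main} holds for a nonzero polynomial $R$ of degree at most $r$.
\end{Prop}
\begin{proof}
We write $x$ for $t$. Let $\n$ be the product of the minimal polynomials of the $z_i$, and let $\B=\F[x,1/\n]$. For $g\in\F(x)^\times$ put $\mathrm N_\p(g)=\prod_{\p(\alpha)=0}g(\alpha)$.

\emph{Step 1: passage to weight two.} The matrices $\mat a001$ with $a\in\F_p^\times$ commute with the Hecke operators on $S(z)$. After twisting $V(z)$ by some power $\det(\cdot)(z_1)^l$, we therefore have an eigenform $\mu$ that is invariant under $\GL_2(A)$. The twisted module is a representation of $\GL_2(A/\n)$. For $\gamma\in\GL_2(F)$, $\kappa\in\GL_2(\hat A)$ and an edge $e$, the rule $(\gamma e,\gamma\kappa)\mapsto\kappa^{-1}\mu(e)$ defines an adelic harmonic cochain of level $\n$. By \cite[\S1.2]{BGP}, a nonzero coordinate of it is a cusp form of weight two. On this form
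\[T_\p=\mathrm N_\p(uQ),\qquad\langle\p\rangle=\mathrm N_\p(u^2P),\qquad\text{where }u=(-1)^m(z_1-x)^l\in\B^\times .\]
If $\p\equiv1\bmod\n$, then $T_\p$ acts on the cusps as $1+p^{\deg\p}$. By Dirichlet's theorem there is such a $\p$ with $\chi_w(\p)\ne1$. So the form has no residues, and its eigensystem belongs to the Hecke algebra of $J$.

\emph{Step 2: an isogeny.} The group $J(F^{\mathrm{sep}})[p^\infty]$ is finite. Indeed, a $p^n$-th root of a period is separable only if the coordinates of the period are $p^n$-th powers, and the valuation embeds the period lattice in $\mathbb Z^{\dim J}$ with finite index. Let $\A$ be the quotient of $J$ by this \'etale group. It carries the Hecke action, extends to an abelian scheme over $A[1/\n]$, and has no separable point of order $p$.

Let $M_1$ and $M_2$ be the generalized eigenspaces for our system in the $\B$-modules $\omega_\A\otimes_{\F_p}\F$ and $\omega_{\A^\vee}\otimes_{\F_p}\F$, in an order to be fixed below. They are nonzero, since the Hecke algebra acts faithfully on the \'etale $p$-adic Tate module. The pairing $\KS$ is compatible with endomorphisms. By the facts recalled above it is therefore nonzero on $M_1\times M_2$. Its values lie in $\B\,\mathrm dx$.

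\emph{Step 3: reduction to rank one.} By the congruence relation we can number the $M_i$ so that the Verschiebung at $\p$ acts as $T_\p$ on $M_1$ and as $T_\p\langle\p\rangle^{-1}$ on $M_2$. Taking fixed vectors is an equivalence between modules with an isomorphism $M\to\sigma^*M$ over $\F(x)$ and Galois representations over $\F$, cf.~\cite[Proposition~4.1.1]{Ka73}. It sends the rank one module $e\mapsto g\,\sigma^*e$ to the character $\mathrm{Frob}_\p\mapsto\mathrm N_\p(g)$. By Chebotarev's theorem, each $M_i$ thus has a filtration by saturated stable submodules whose graded pieces have a basis $e_i\mapsto\psi_i\,\sigma^*e_i$, with $\psi_i\in\B$ and
\[\psi_1=uQ\,\frac{\eta_1^\sigma}{\eta_1},\qquad\psi_2=\frac{Q}{uP}\,\frac{\eta_2^\sigma}{\eta_2},\qquad\eta_i\in\F(x)^\times .\]
We have $\eta_i\in\B$. For if $\eta_i$ had a pole of maximal order $n\ge1$ on $\mathrm{Spec}\,\B$ at $b^p$, then $\mathrm{ord}_b\psi_i\le1-pn+n<0$.

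Choose a minimal pair of filtration steps on which $\KS$ is nonzero. There it factors through the graded pieces, say $\KS(e_1,e_2)=\rho\,\mathrm dx$ with $0\ne\rho\in\B$. The fixed vectors of these pieces are spanned by $y_ie_i$, where $y_i$ is a unit of $F^{\mathrm{sep}}\otimes\F$ with $y_i^\sigma=\psi_iy_i$. They lift to fixed vectors of the filtration steps. Hence $y_1y_2\rho$ is fixed by $C$, which means that $C(\rho/\psi_1\psi_2)=\rho$. So $R=\eta_1\eta_2\rho\in\B$ satisfies \eqref{eq:main}.

\emph{Step 4: poles and degree.} Let $b$ be a root of $\n$. If $R$ has a pole of order $n\ge1$ at $b^p$, then by \eqref{eq:local} it has one of order at least $n+\mathrm{ord}_bP$ at $b$. The Frobenius orbit of $b$ contains a zero of $P$, so going once around it gives a contradiction. Thus $R$ is a polynomial. Comparing degrees gives $p(\deg R+1)-1\le N-2m+\deg R$, that is, $\deg R\le r$.
\end{proof}

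\subsection{Proof of Theorem~\ref{thm:rec}}

Let $\chi_w$ be as in Proposition~\ref{prop:exist}, and put $Q=\prod(x-w_l)$. We first show that $Q$ belongs to a solution. This is clear for $m=0$. For $m\ge1$ consider the $N$-dimensional variety $\mathrm{Spec}\,\F[z,w]$. At each of its closed points, $\chi_w$ occurs in $S(z)$.

No two coordinates of this variety satisfy a relation $u=v^{p^a}$. Over a large field of definition $\F_{p^n}$ it has about $p^{nN}$ points. Those with two conjugate coordinates satisfy such a relation with $0\le a\le n/2$, so there are $O(p^{nN-n/2})$ of them. Hence Proposition~\ref{prop:jac} applies on a dense set of points. The existence of a nonzero $R$ of degree at most $r$ with $C(PRQ^{p-2})=Q^{(p)}R$ is a closed condition, so it holds at the generic point. After scaling $R$, Lemma~\ref{lem:generic} gives $(Q,R)\in\Omega(m,r)$.

The set of eigensystems of $S(z)$ does not depend on the order of the $z_i$. So it is stable under automorphisms over $\F(P)$, and every element of $\Omega(m,r)$ gives an eigensystem. By Lemmas~\ref{lem:chars} and~\ref{lem:generic} these systems are pairwise distinct, also for different pairs. By Proposition~\ref{prop:count} and Lemma~\ref{lem:dim} there are at least $\dim S(z)$ of them. So equality holds throughout. \qed

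\section{The generic Galois group}\label{sec:mono}

In this section $z$ is generic and $P=\prod(x-z_i)$. For $c\in\F$ put
\[\Phi_{m,r}(X)=\prod_{(Q,R)\in\Omega(m,r)}(X-Q(c))\in\F[z][X],\qquad\Delta=\prod_{(m,r)\text{ regular}}\disc\Phi_{m,r}.\]

\begin{Thm}\label{thm:mono}
For a suitable $c$, the following hold for every regular pair of size $N$.
\begin{enumerate}
\item The Galois group of $\F(z)$ acts on $\Omega(m,r)$ as the full symmetric group.
\item One has $\Delta\ne0$. If $m\ge1$, then $\disc\Phi_{m,r}$ has an irreducible factor $\beta\in\F[z]$ that divides $\Delta$ exactly once, involves $z_N$, and satisfies $\partial\beta/\partial z_1\ne0$.
\end{enumerate}
\end{Thm}

By \eqref{eq:gauss}, each $Q$ has coefficients in the integral closure of $\F[P]$ in an algebraic closure of $\F(P)$. A \emph{double}, respectively \emph{triple}, \emph{degeneration} is a prime of this ring over the generic polynomial with a double, respectively triple, root. Any two of the same kind are conjugate over $\F(P)$.

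\subsection{A double root}

Let $m\ge1$, and let $P$ degenerate to $(x-s)^2P_1$. The case $j=1$ of \eqref{eq:w} shows:
\begin{equation}\label{eq:insert}
\begin{gathered}
\text{if $(Q,R)$ is a simple solution for $P_1$ and $(P_1QR)(s)\ne0$,}\\
\text{then $((x-s)Q,R)$ is a simple solution for $(x-s)^2P_1$.}
\end{gathered}
\end{equation}
Together with $\Omega_2(m,r)$ this gives at least $d(m-1,r)+d_2(m,r)=d(m,r)$ simple solutions. By Theorem~\ref{thm:rec} they are all the limits. We obtain a partition
\begin{equation}\label{eq:split}
\Omega(m,r)=\Omega'\sqcup\Omega'',\qquad\Omega'\cong\Omega(m-1,r),\quad\Omega''\cong\Omega_2(m,r).
\end{equation}
By Lemma~\ref{lem:generic}, the two parts are the orbits of the decomposition group over $\F(P)$.

\subsection{A function that separates solutions}

Write $P=(x-s)P_1$, and let $\partial$ be the derivative with respect to $s$ for fixed $P_1$. By counting, $\Omega_1(m,r)=\Omega(m,r)$. For a solution put $U=P_1R/Q^2$ and
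\[h=\frac{U'(s)}{U(s)},\qquad\vartheta=\begin{cases}h&\text{if }p\ge5,\\ h-\partial h/h&\text{if }p=3.\end{cases}\]
For $p=3$ we have $U'(s)=R(s^3)\ne0$, so $\vartheta$ is defined. Inserting a double root into $P_1$ as in \eqref{eq:insert} changes neither $U$ nor $\vartheta$.

\begin{Lem}\label{lem:theta}
Let $(m,r)$ be regular. If $m\ge1$, then $\vartheta$ is not constant on $\Omega(m,r)$. If $p=3$, then $\partial\vartheta\ne\vartheta^2$.
\end{Lem}
\begin{proof}
Let $p\ge5$, and let a root $z$ of $P_1$ tend to $s$. On $\Omega''$ the product $(s-z)h$ tends to $1$. On $\Omega'$, by \eqref{eq:w}, the polynomial $Q$ has a root $(s+z)/2+O((s-z)^2)$. There $(s-z)h$ tends to $-3\ne1$.

Let $p=3$. We begin with the pair $(0,1)$. For $P=x^4+p_1x^3+\dots+p_4$ the solution is $R=x-p_3/(p_2-1)$. For $P_1=x^3+bx$ this gives, as $s\to\infty$,
\begin{equation}\label{eq:example}
h=\frac{b}{s^3+bs}+\frac{1-b}{(1+b)s},\qquad\vartheta=\frac2{(1+b)s}+O(s^{-3}).
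\end{equation}
So $\partial\vartheta\ne\vartheta^2$ for this pair. Also, $\vartheta$ is not homogeneous of degree $-1$ in the roots of $P$. On $\Omega(1,0)$ it is homogeneous, because there the equation is $P'(w)=0$.

In general, specialize $P$ to $x^2P_0$, where $P_0$ is generic with root $s$. By \eqref{eq:insert}, each $(Q,R)\in\Omega(m-1,r)$ gives the simple solution $(xQ,R)$. Each $(Q,R)\in\Omega(m,r-1)$ gives the solution $(Q,xR)$, and this is simple too. To see this, let $(Q+\epsilon\dot Q,xR+\epsilon\dot R)$ be a first order deformation. Evaluating \eqref{eq:main} at $0$ gives
\[\big(P_0(0)/Q(0)^2-1\big)\dot R(0)=0.\]
The first factor is nonzero, as the explicit solution in the proof of Lemma~\ref{lem:generic} shows. So $x$ divides $\dot R$, the deformation comes from one of $(Q,R)$, and it is trivial.

Both constructions preserve $h$, and hence $\vartheta$. Repeating them reduces the second assertion to \eqref{eq:example}. They also show that if $\vartheta$ is constant on $\Omega(m,r)$ with $m,r\ge1$, then it is constant on $\Omega(m-1,r)\cup\Omega(m,r-1)$. By descent it would be constant on $\Omega(0,1)\cup\Omega(1,0)$, which we have excluded.
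\end{proof}

\subsection{A triple root}

Let $(m,r)$ be regular with $m\ge1$. Let $K$ be an algebraic closure of $\F(s,P_1)$, where $P_1$ now has degree $N-3$. Over $K[[e_1,e_2,e_3]]$ consider the generic polynomial
\[P=E(x-s)\,P_1,\qquad E(\xi)=\xi^3+e_1\xi^2+e_2\xi+e_3 .\]
Put $\nu=2$ if $p\ge5$, and $\nu=3$ if $p=3$.

\begin{Lem}\label{lem:triple}
Let $y=(Q_1,R)\in\Omega(m-1,r)$ be a solution for $(x-s)P_1$. Exactly $\nu$ elements of $\Omega(m,r)$ tend to $((x-s)Q_1,R)$. We call them a \emph{cluster}. They correspond to the roots of an irreducible Weierstrass polynomial $W_y\in K[[e]][w]$. Its discriminant is squarefree, and the initial form of the discriminant is a multiple of
\[e_2+\vartheta(y)e_3\quad(p\ge5),\qquad(2e_1+\vartheta(y)e_2)^3\quad(p=3).\]
Outside the clusters, the polynomials $Q$ have distinct limits with $Q(s)\ne0$. Moreover $d(m,r)>2d(m-1,r)$.
\end{Lem}
\begin{proof}
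Put $Q=(x-s-w)Q_1$. As in Proposition~\ref{prop:count}, all equations but one can be solved for $(Q_1,R)$ as power series in $(w,e)$. The remaining equation is
\[E'(w)+H\,E(w)=0,\qquad H=(U'/U)(s+w),\quad U=P_1R/Q_1^2,\]
and $H(0,0)=h(y)$. At $e=0$ the left side is $3w^2+Hw^3$, which vanishes to order $\nu$. It has a nonzero linear term in $e$, so its Weierstrass polynomial $W_y$ is irreducible. If $p\ge5$, the constant term of $W_y$ is $(e_2+he_3)/3$ modulo $(e)^2$. This gives the claim on the discriminant.

Let $p=3$ and $\gamma=1/h$. At $e=0$ we have $P/(x-s-w)^2\equiv(x-s-w)P_1$ modulo $w^3$. Hence $1/H\equiv\gamma+\partial\gamma\,w+\frac12\partial^2\gamma\,w^2$ modulo $(e,w^3)$. Expanding $E(w)+(2e_1w+e_2)/H$, we find $W_y=w^3+c_1w^2+c_2w+c_3$ with
\[c_1\equiv(1+2\partial\gamma)e_1+\tfrac12\partial^2\gamma\,e_2,\qquad c_2\equiv2\gamma e_1+(1+\partial\gamma)e_2,\qquad c_3\equiv\gamma e_2+e_3\]
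modulo $(e)^2$. Since $\vartheta=(1+\partial\gamma)/\gamma$, the determinant of these linear forms is $\gamma^2(\vartheta^2-\partial\vartheta)$. It is nonzero by Lemma~\ref{lem:theta}. So the $c_i$ are coordinates, and the discriminant $c_1^2c_2^2-c_1^3c_3-c_2^3$ has the stated properties.

The clusters account for $\nu\,d(m-1,r)$ solutions. The proof of Proposition~\ref{prop:count} supplies further limits, with distinct $Q$ and $Q(s)\neq0$. For $p\ge5$ they form the nonempty set $\Omega_3(m,r)$. For $p=3$ there are $d(m,r-1)$ of them. By \eqref{eq:rec} the total is at least $d(m,r)$, which proves the remaining assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mono}}

We prove (a) and (b) by induction on $N$, together with:
\begin{enumerate}
\item[(c)] The function $\vartheta$ is injective on the disjoint union of the $\Omega(m,r)$ over the regular pairs of size $N$.
\end{enumerate}
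There is nothing to prove for $N=p-1$. In (a) and (b) we may assume $m\ge1$.

\emph{Proof of (b).} For all but finitely many $c$, the value $Q(c)$ separates the limits in a double degeneration and in a triple degeneration. For all but finitely many $c$ it also has nonzero derivative with respect to $w$ at the limit of each cluster, because $\partial Q/\partial w$ takes the value $-Q_1(s)$ at $x=s$. Fix such a $c$.

In $K[[e]]$, the discriminant of $\Phi_{m,r}$ is then a unit times $\prod_y\disc W_y$. By Lemma~\ref{lem:triple} and by (c) for $N-2$, the discriminants of the $W_y$ are pairwise coprime, also for different regular pairs. So $\Delta$ is squarefree in $K[[e]]$. It follows that $\disc\Phi_{m,r}$ has an irreducible factor in $\F[P]$ that vanishes on the polynomials with a triple root and divides $\Delta$ exactly once. By the choice of $c$, this factor is not $\disc P$.

The map $z\mapsto P$ is \'etale where $\disc P\ne0$. So we obtain an irreducible factor $\beta\in\F[z]$ of $\disc\Phi_{m,r}$ that divides $\Delta$ exactly once and vanishes on $z_1=z_2=z_3$. It involves at least two variables, and one of its partial derivatives is nonzero. Permuting the variables gives (b).

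\emph{Proof of (a).} Let $G$ be the group induced on $\Omega(m,r)$ by the Galois group of $\F(P)$. Call two solutions equivalent if they are equal or if their transposition lies in $G$. This is a $G$-stable equivalence relation. Inertia along a prime factor of $\disc W_y$ transposes two elements of the cluster of $y$ and fixes all other solutions. Since $W_y$ is irreducible of degree at most three, all elements of a cluster are equivalent.

Choose a double degeneration that specializes to the triple one by way of $(x-s_1)^2(x-s_2)P_1$. Each cluster then contains exactly one element of the set $\Omega'$ in \eqref{eq:split}. So one element of the orbit $\Omega''$, and hence every element, is equivalent to an element of $\Omega'$. By induction the decomposition group acts on $\Omega'$ as the full symmetric group. To prove that $G$ is symmetric, it thus suffices to find two distinct equivalent elements of $\Omega'$ when $m\ge2$.

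Consider $(x-s)^3(x-s')^2P_2$ with $(s,s',P_2)$ generic. Let $(Q_2,R)\in\Omega(m-2,r)$ be a solution for $(x-s)P_2$, and put
\[y_0=\big((x-s)(x-s')Q_2,\,R\big).\]
By \eqref{eq:insert} and the first computation in the proof of Lemma~\ref{lem:triple}, $y_0$ has multiplicity $\nu$. So exactly $\nu$ generic solutions tend to it. If we separate the double root and keep the triple root, $y_0$ deforms to a single solution of multiplicity $\nu$. Hence these $\nu$ solutions form a cluster. If instead we separate the triple root and keep the double root, $y_0$ deforms to $\nu$ distinct solutions with $Q(s')=0$, obtained from the cluster of $(Q_2,R)$ by \eqref{eq:insert}. Hence the same $\nu$ solutions lie in $\Omega'$ for a suitable double degeneration.

Thus $G$ is the symmetric group. The group over $\F(z)$ is normal in $G$ and contains a transposition by (b), so it equals $G$.

\emph{Proof of (c).} By (a) and Lemma~\ref{lem:theta}, $\vartheta$ is injective on each $\Omega(m,r)$. Suppose that it takes a common value on the sets of two different regular pairs $(m,r)$ and $(m',r')$. Matching values then defines a bijection between these sets, equivariant over $\F(z)$. As $m\ne m'$, the inequality in Lemma~\ref{lem:triple} shows that $m,m'\ge1$ and that the sets have at least three elements. By (a), the bijection is the only one that is equivariant over $\F(z)$. It is therefore equivariant over $\F(P)$.

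Now let two roots of $P_1$ collide. On each side $\Omega'$ is the smaller of the two orbits in \eqref{eq:split}, so the bijection matches the sets $\Omega'$. In the limit, $\vartheta$ takes a common value on $\Omega(m-1,r)$ and $\Omega(m'-1,r')$. This contradicts (c) for $N-2$. \qed

\section{Proof of the Main Theorem}\label{sec:main}

We now specialize $z_i$ to $t^{p^{a_i}}$. Put
\[\widetilde\Pi_{m,r}(X)=\prod_{(Q,R)\in\Omega(m,r)}(X-\chi_w(\p)),\]
where $w$ is the tuple of roots of $Q$. This polynomial lies in $\F_p[z][X]$, because \eqref{eq:main} is defined over $\F_p$ and $Q$ is integral. Let $\Pi_{m,r}$ be its specialization. By Theorem~\ref{thm:rec} and \eqref{eq:top}, the product of the $\Pi_{m,r}$ is the characteristic polynomial of $T_\p$ on $S_k^{\mathrm{top}}$.

\emph{Part (a).} Factors with $m=0$ are linear and may be ignored. We may assume $a_1=0$, since purely inseparable extensions do not change Galois groups. Let $D=\dim S(z)$, so that $D\le2^N/p$. By \eqref{eq:gauss} and Theorem~\ref{thm:mono}, the $\Phi_{m,r}$ for regular pairs with $m\ge1$ satisfy the hypotheses of Proposition~\ref{prop:spec}. As
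\[9D^{14}<2^{14N}<p^{9N},\]
their specializations have joint Galois group $\prod\mathfrak S_{d(m,r)}$ over $\F(t)$.

For $m\ge1$ the function $\chi_w(\p)$ is not constant on $\Omega(m,r)$. Indeed, for $m=1$ its limits on $\Omega'$ and $\Omega''$ are $\p(s)$ and $\p(w_1)$, with $s$ and $w_1$ independent. For $m\ge2$ it is not constant on $\Omega'$, by induction. By Theorem~\ref{thm:mono}(a), $\widetilde\Pi_{m,r}$ is therefore separable. By \eqref{eq:gauss} its discriminant has degree at most $D^2\deg\p<p^{9N}$ in each variable, so it stays nonzero under specialization.

The roots of $\Pi_{m,r}$ are thus in equivariant bijection with those of the specialized $\Phi_{m,r}$. This proves the claim over $\F(t)$. The group over $F$ contains the group over $\F(t)$ and preserves each factor, so it is the same.

\emph{Part (b).} For $p=3$ and $r=0$ the equation reads $C(PQ)=Q^{(3)}$, which is additive in $Q$. It expresses the cube of each unknown coefficient as an affine function of these coefficients. So the monic $Q$ of degree $m$ that satisfy it form an affine space over $\F_3$ with at most $3^m$ elements. Since $d(m,0)=3^m$, this space is $\Omega(m,0)$. The generic Galois group acts on it by affine maps, and the specialized group is a subquotient of the generic one. \qed

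\begin{Rem}\label{rem:table}
The following comparison is a numerical check and is not used in the proofs. For $p=3$ and $k=3^n+1$, the class of $L_{k-2}$ is $(T^2-1)^n$. Substitute it for $T^N$ in the definition of $d(m,r)$. For $r=0,1,\dots$ one obtains $5,9,5,1$ when $n=4$, and $11,23,19,7,1$ when $n=5$. In \cite[Table~1]{BGP}, the first entries are the numbers of special rational eigenvalues, and the others are exactly the degrees of the remaining irreducible factors. For $n=2$ and $P=(x-t)^2(x-t^3)^2$, the solution $w=-t-t^3$ gives the eigenvalue $-t^2-t^4$ of that table, whose normalization of $T_t$ is $t$ times ours.
\end{Rem}

\appendix
\section{Appendix: specialization along powers of Frobenius}

The substitution $z_i\mapsto t^{p^{a_i}}$ need not preserve irreducibility, however large the gaps are, as $X^2-z_1z_2$ shows. The following result gives a sufficient condition. Its proof uses an auxiliary function, in the manner of Runge's method.

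\begin{Prop}\label{prop:spec}
Consider finitely many monic separable polynomials $\Phi\in\F[z_1,\dots,z_N][X]$, each of degree at least $2$, whose degrees sum to at most $D$. Let $\Delta$ be the product of their discriminants. Assume the following for each $\Phi$.
\begin{enumerate}
\item The coefficient of $X^{\deg\Phi-j}$ has degree at most $j/2$ in each $z_i$.
\item The Galois group of $\Phi$ over $\F(z)$ is doubly transitive.
\item Some irreducible factor $\beta$ of $\disc\Phi$ divides $\Delta$ exactly once, involves $z_N$, and satisfies $\partial\beta/\partial z_1\ne0$.
\end{enumerate}
Let $N\ge2$, and let $1=q_1<\dots<q_N$ be powers of $p$ with $q_{i+1}/q_i>9D^{14}$. After the substitution $z_i\mapsto t^{q_i}$, the $\Phi$ remain separable and their joint Galois group over $\F(t)$ is $\prod\mathfrak S_{\deg\Phi}$.
\end{Prop}
\begin{proof}
We denote the substitution by a bar and put $q=q_{N-1}$. If a polynomial has degree at most $9D^{14}$ in each of $z_1,\dots,z_{N-1}$, its monomials go to distinct powers of $t$. This applies to $\Delta$, whose partial degrees are at most $D^2$. A polynomial in $z_1,\dots,z_{N-1}$ of partial degrees at most $e$ goes to one of degree at most $2eq$.

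Fix $\Phi$, of degree $d$, and two distinct roots of $\bar\Phi$. We show that the group contains their transposition.

\emph{An auxiliary element.} Let $K'=\F(z_1,\dots,z_{N-1})$ and
\[\R=K'[z_N,a,a']\Big/\Big(\Phi(a),\ \frac{\Phi(a)-\Phi(a')}{a-a'}\Big).\]
By (b) this is a domain. It is free of rank $n=d(d-1)$ over $K'[z_N]$, with basis $a^ia'^j$ for $i<d$ and $j<d-1$. Let $\R_{<e}$ be the $K'$-span of the elements $z_N^la^ia'^j$ with $i,j$ in this range and $l+i+j<e$. By (a), reduction to this basis does not increase the total degree in $(z_\iota,a,a')$, for any index $\iota$.

Put $b=\deg_{z_N}\beta$, $\delta=a-a'$ and $M=2d^3$. The norm of $\delta$ is $\pm\disc\Phi$, so $\delta$ and $\beta$ lie in a common maximal ideal of $\R$. Hence $\dim\R/(\delta^M,\beta^M)\ge M$, and the image of multiplication by $\delta^M$ on $\R/\beta^M$ has dimension at most $nMb-M$. On the other hand
\[\dim\R_{<Mb}\ge n(Mb-2d)>nMb-M.\]
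So there are $0\ne G\in\R_{<Mb}$ and $H\in\R_{<M}$ with
\begin{equation}\label{eq:aux}
\delta^MG=\beta^MH .
\end{equation}
This is a linear system in at most $4D^7$ unknowns, whose entries are polynomials in $z_1,\dots,z_{N-1}$ of partial degrees at most $2D^5$. By Cramer's rule we may take the coefficients of $G$ and $H$ to be polynomials of partial degrees at most $8D^{12}$.

The norm of $G$ is nonzero and has degree at most $9D^{14}$ in each of $z_1,\dots,z_{N-1}$. Substituting our two roots for $a$ and $a'$, we therefore get $\bar G\ne0$. By (a) the roots have degree at most $q_N$ at each place over $\infty$. So at these places
\begin{equation}\label{eq:upper}
\deg\bar G\le(Mb-1)q_N+16D^{12}q .
\end{equation}

\emph{Most zeros of $\bar\beta$ are simple zeros of $\bar\Delta$.} Since $p$ divides $q_i$ for $i\ge2$, we have $\mathrm d\bar\Delta/\mathrm dt=\overline{\partial\Delta/\partial z_1}$. By (c), the resultant of $\beta$ and $\partial\Delta/\partial z_1$ with respect to $z_N$ is nonzero. Its partial degrees are at most $2D^4$, so $\gcd(\bar\beta,\mathrm d\bar\Delta/\mathrm dt)$ has degree at most $4D^4q$. Let $\beta_1$ be the part of $\bar\beta$ supported on the simple zeros of $\bar\Delta$. The quotient $\bar\beta/\beta_1$ divides the square of that greatest common divisor. Hence
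\begin{equation}\label{eq:lower}
\deg\beta_1^M\ge Mbq_N-16D^7q .
\end{equation}

\emph{Conclusion.} Suppose that $\bar\delta$ is a unit at every place over a zero of $\beta_1$. By \eqref{eq:aux}, the nonzero element $\bar G/\beta_1^M$ is then integral over $\F[t]$. Since $q_N>32D^{12}q$, the bounds \eqref{eq:upper} and \eqref{eq:lower} show that it vanishes at every place over $\infty$. This is impossible.

So our two roots are congruent at a place over a simple zero of $\bar\Delta$. At such a place, the reduction of $\bar\Phi$ has exactly one multiple root, which is double, and the other polynomials remain separable. The inertia group exchanges the two roots and fixes all others.
\end{proof}

\end{document}
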